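\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ldim}{\underline{\dim}_B}

\begin{document}

\title[The non-fractal invariance principle]{A Short Proof of the Non-fractal Invariance Principle: Oscillation, Regularity, and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a bundle map over a partially hyperbolic diffeomorphism $f$ with minimal unstable foliation, and suppose that the fiber expansion of $F$ is dominated by the unstable expansion of $f$. Xu and Zhang proved that a continuous $F$-invariant section is either invariant under the unstable holonomy, or has limited H\"older regularity and a fractal graph. We give a shorter proof of this theorem, with the same exponents. Sliding the graph into a single fiber yields an exact identity, and from it one lower bound for the oscillation of the section. The H\"older bound and the dimension bound are both read off from this inequality. We also obtain shorter derivations of their regularity and rigidity theorems on $\TT^3$.
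\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partially hyperbolic systems and their invariant distributions}

Write $m(B)=\min_{\|v\|=1}\|Bv\|$ for a linear map $B$. A diffeomorphism $f$ of a closed connected manifold $M$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ such that, for some $k$ and at every point,
\[
\|Df^k|_{E^s}\|<\min\{1,m(Df^k|_{E^c})\},\qquad \max\{1,\|Df^k|_{E^c}\|\}<m(Df^k|_{E^u}).
\]
We allow $E^s$ and $E^c$ to be trivial. The bundles $E^s$ and $E^u$ are tangent to invariant foliations $W^s$ and $W^u$.

Even for smooth $f$ these distributions are often no better than H\"older \cite{Has94,HW99}. To study them, one regards them as invariant sections of a bundle map $F:N\to N$ over $f$. Strong expansion in the fibers then gives a lower bound for their regularity, by the section theorems of \cite{HPS77}.

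\subsection{Fractal graphs vs holonomy invariance}

Xu and Zhang \cite{XZ24} proved a converse, the \emph{non-fractal invariance principle}. Suppose that the fiber expansion is weaker than the expansion along $W^u$, so that $F$ has unstable holonomies $h_{xy}:N_x\to N_y$, and that every leaf of $W^u$ is dense. Then a continuous invariant section $\Phi$ which is not preserved by the holonomies has H\"older exponent at most an explicit number $\alpha<1$. It also has a \emph{fractal graph}, meaning that the upper box dimension of $\Phi(M)$ exceeds $\dim M$. The precise statement is Theorem \ref{main}.

The purpose of this note is to simplify the proof. We slide the part of the graph lying over $W^u(x)$ into the single fiber $N_x$, by setting $\phi_x(y)=h_{yx}\Phi(y)$. Then
\[
\phi_{f^nx}\circ f^n=F^n|_{N_x}\circ\phi_x
\]
on the whole leaf. Unless $\Phi$ is holonomy invariant, every $\phi_x$ oscillates by a definite amount on the unstable disc $W^u_R(x)$ of some fixed radius $R$. The identity turns this into
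\begin{equation}\label{key}
\diam\Phi\big(f^{-n}W^u_R(f^nx)\big)\ \ge\ \frac{c}{\|F^n_x\|}\qquad\text{for all }x\in M,\ n\ge0,
\end{equation}
where $\|F^n_x\|$ is the maximal expansion of $F^n$ on $N_x$. The theorem follows by inserting the size of the disc.

The proof in \cite[Section 5]{XZ24} is the only earlier one we know. It measures the failure of invariance in the fiber over the moving point $y$, and it iterates three times: once for the H\"older bound, once to spread invariance from one disc to all of $M$, and once for the dimension bound. The present proof saves the following.
\begin{itemize}
\item No distortion estimate for $F$ is needed, because only the fibers over the orbit of $x$ occur.
\item No spreading argument is needed, because the set where $\phi_x$ is non-constant is open and is a union of leaves.
\item The H\"older bound and the dimension bound no longer have separate dynamical proofs. Both are consequences of \eqref{key}.
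\end{itemize}
What we keep are two standard lemmas that do not involve $F$: a box count and the contraction rate of unstable discs. Both are proved below.

\subsection{Applications to partially hyperbolic Anosov systems: bootstrap and rigidity}

Call a partially hyperbolic diffeomorphism of $\TT^3$ \emph{partially hyperbolic Anosov} if its three bundles are lines and $E^c$ is uniformly contracted. Put $\lambda^*_n(x)=\|Df^n|_{E^*(x)}\|$, and let
\begin{align*}
\theta_s&=\sup\{\theta:\ \text{for some $n$, }\ \lambda^s_n(\lambda^u_n)^\theta<\lambda^c_n\text{ everywhere}\},\\
\theta_c&=\sup\{\theta:\ \text{for some $n$, }\ (\lambda^s_n)^{1-\theta}<\lambda^c_n\text{ everywhere}\}.
\end{align*}
The next three statements are Theorems 1.5, 1.8 and 1.12 of \cite{XZ24}.

\begin{theorem}\label{thm s}
For a partially hyperbolic Anosov $f\in\Diff^2_{\mathrm{vol}}(\TT^3)$, exactly one of the following holds.
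\begin{enumerate}
\item $E^s$ is $C^1$ and $E^s\oplus E^u$ is integrable.
\item $E^s$ is not $\theta$-H\"older for any $\theta>\theta_s$, and its graph has lower box dimension greater than $3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm c}
For a partially hyperbolic Anosov $f\in\Diff^2(\TT^3)$ with minimal $W^s$, exactly one of the following holds.
\begin{enumerate}
\item $E^c$ is uniformly $C^1$ along $W^s$ and the center foliation $W^c$ is $C^1$.
\item $E^c$ is not uniformly $\theta$-H\"older along $W^s$ for any $\theta>\theta_c$, and its graph has lower box dimension greater than $3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm rigid}
A partially hyperbolic Anosov $f\in\Diff^\infty_{\mathrm{vol}}(\TT^3)$ is $C^\infty$ conjugate to a linear automorphism if and only if $E^s$ and $E^c$ are H\"older with exponents greater than $\theta_s$ and $\theta_c$ respectively.
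\end{theorem}

These proofs also become shorter. Since \eqref{key} holds at every point and every time, it produces $\theta_s$ and $\theta_c$ directly, and the comparison of exponents in \cite[Appendix A]{XZ24} is not needed. The two Gronwall arguments of \cite[Section 6]{XZ24} are replaced by the classical theorems of Frobenius and Peano. We do not revisit the other applications in \cite{XZ24}.

\subsection{Historical remarks}

The theorems stated here are due to Xu and Zhang, and our argument grew out of theirs. The alternative between smoothness and critical regularity for invariant graphs goes back to Kaplan, Mallet-Paret and Yorke \cite{KMY84}, Bedford \cite{Bed89}, Hadjiloucas, Nicol and Walkden \cite{HNW02}, and D\'iaz, Gelfert, Gr\"oger and J\"ager \cite{DGGJ19}. From this line of work we take the comparison of the graph with strong unstable leaves, and the passage from oscillation to box dimension.

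Projecting a graph into a fiber along strong unstable leaves appears in the treatment of fibered blenders in \cite{DGGJ19}. Straightening a cocycle by its holonomies is also familiar from the invariance principle of \cite{AV10}. Killing a Lie bracket by comparing growth rates is a known device \cite{BW08}, and \cite{LXZ26} studies the Frobenius obstruction for $E^s\oplus E^u$. Our contribution is the reduction of the whole principle to \eqref{key}.

\subsection{Organization of the paper}

Section \ref{sec statement} states the principle and Section \ref{sec prelim} collects preliminaries. Section \ref{sec proof} proves the principle, using from Section \ref{sec prelim} only Lemmas \ref{count} and \ref{disc}. Section \ref{sec appl} proves Theorems \ref{thm s}--\ref{thm rigid}.

\section{Notation and the statement of the principle}\label{sec statement}

Let $f\in\Diff^r(M)$, $r\ge1$, be partially hyperbolic. We write $d^u$ for the distance inside the leaves of $W^u$, and $W^u_\rho(x)$ for the closed $d^u$-ball of radius $\rho$ about $x$. The foliation is \emph{minimal} if all its leaves are dense.

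Let $\pi:N\to M$ be a $C^r$ bundle with compact fibers $N_x$, and let $F$ be a $C^r$ diffeomorphism of $N$ with $\pi F=f\pi$. Fix a Riemannian metric on $N$, scaled so that $\pi$ is $1$-Lipschitz. Put
\[
\|F^n_x\|=\max_{\xi\in N_x}\|D(F^n|_{N_x})(\xi)\|,\qquad m_n(x)=m(Df^n|_{E^u(x)}).
\]
The intrinsic and ambient distances are uniformly comparable on the connected components of the fibers. So there is $K_0$, independent of $x$ and $n$, such that
\begin{equation}\label{lip}
d(F^n\xi,F^n\eta)\le K_0\|F^n_x\|\,d(\xi,\eta)\quad\text{for $\xi,\eta$ in one component of $N_x$.}
\end{equation}

Following \cite{XZ24}, call $F$ \emph{partially hyperbolic} if $1<\|F^k_x\|<m_k(x)$ for some $k$ and all $x$. By the unstable manifold theorem \cite{HPS77}, $F$ then has a continuous invariant foliation $W^u_F$ whose leaves are uniformly $C^r$ graphs over the leaves of $W^u$. For $y\in W^u(x)$, the \emph{holonomy} $h_{xy}:N_x\to N_y$ sends $\xi$ to the point of $W^u_F(\xi)$ over $y$. It has three basic properties.
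\begin{enumerate}[(H1)]
\item $h_{xx}=\mathrm{id}$, \ $h_{yz}h_{xy}=h_{xz}$, \ and $Fh_{xy}=h_{fx,fy}F$.
\item For each $R$, the point $h_{xy}\xi$ is continuous in $(x,y,\xi)$ on $\{d^u(x,y)\le R\}$.
\item For each $R$ there is $K$ with $d(h_{xy}\xi,\xi)\le Kd(x,y)$ on $\{d^u(x,y)\le R\}$.
\end{enumerate}
Property (H3) holds for small $d^u(x,y)$ because the graphs are uniformly $C^1$. In the remaining range, $d(x,y)$ is bounded below by compactness.

A section $\Phi:M\to N$ is \emph{$F$-invariant} if $F\Phi=\Phi f$. It is \emph{holonomy invariant} if $\Phi(y)=h_{xy}\Phi(x)$ whenever $y\in W^u(x)$. It is \emph{uniformly $\theta$-H\"older along $W^u$} if $d(\Phi(x),\Phi(y))\le Hd^u(x,y)^\theta$ for all such pairs and some constant $H$.

From now on $k$ ranges over the positive integers with $m_k>1$ everywhere; for an adapted metric this is no restriction. The exponents of \cite{XZ24} are
\[
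A=\inf_kA_k,\qquad A_k=\sup_x\frac{\log\|F^k_x\|}{\log m_k(x)},
\]
\[
\alpha=\inf_{k,x}\alpha(k,x),\qquad \alpha(k,x)=\liminf_{n\to\infty}\frac{\sum_{i=1}^n\log\|F^k_{f^{-ik}x}\|}{\sum_{i=1}^n\log m_k(f^{-ik}x)}.
\]
They satisfy $0\le\alpha\le A<1$. The first inequality holds because $F^n$ maps fiber components onto fiber components, which bounds $\|F^n_x\|$ away from zero.

\begin{theorem}[Non-fractal invariance principle]\label{main}
Let $F$ be partially hyperbolic, let $W^u$ be minimal, and let $\Phi$ be a continuous $F$-invariant section. Exactly one of the following holds.
\begin{enumerate}
\item $\Phi$ is holonomy invariant and uniformly $C^r$ along $W^u$.
\item $\Phi$ is not uniformly $\theta$-H\"older along $W^u$ for any $\theta>\alpha$, and for every non-empty open set $V\subset M$,
\[
\ldim\Phi(V)\ge\dim M+1-A>\dim M.
\]
\end{enumerate}
\end{theorem}

With $V=M$ this is the quantitative principle \cite[Theorem 3.1]{XZ24}. It contains the qualitative one \cite[Theorem 2.1]{XZ24}, since a section without a fractal graph cannot satisfy (2).

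\section{Preliminaries}\label{sec prelim}

\subsection{Dimension of graphs}

Recall that $\ldim X=\liminf_{\rho\to0}\log\mathcal N(\rho)/|\log\rho|$, where $\mathcal N(\rho)$ is the least number of sets of diameter at most $\rho$ that cover $X$. The upper box dimension is the corresponding $\limsup$.

\begin{lemma}\label{count}
Let $\Phi$ be a continuous section. Suppose that $\diam\Phi(W^u_\rho(x))\ge c\rho^\theta$ for some $c>0$, all $x$ and all small $\rho$. Then $\ldim\Phi(V)\ge\dim M+1-\theta$ for every non-empty open $V$.
\end{lemma}

\begin{proof}
For small $\rho$, the set $V$ contains at least $c'\rho^{-\dim M}$ discs $W^u_\rho(x_i)$ whose centers are more than $3\rho$ apart. A set of diameter at most $\rho$ meets at most one of the images $\Phi(W^u_\rho(x_i))$. Each image is connected and has diameter at least $c\rho^\theta$, so it takes at least $c\rho^{\theta-1}$ such sets to cover it. Hence $\mathcal N(\rho)\ge cc'\rho^{\theta-1-\dim M}$.
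\end{proof}

\subsection{Size of unstable discs}

For a given $k$, put $P_n(x)=\prod_{i=0}^{n-1}m_k(f^{ik}x)$.

\begin{lemma}\label{disc}
Given $k$, $R>0$ and $\tau\in(0,1)$, there is $C$ such that for all $x$ and $n\ge0$,
\[
f^{-nk}W^u_R(f^{nk}x)\subset W^u_{\rho_n(x)}(x),\qquad\text{where }\rho_n(x)=CP_n(x)^{-\tau}.
\]
\end{lemma}

\begin{proof}
For $y$ in the left-hand set and $0\le i<n$, we have $d^u(f^{ik}x,f^{ik}y)\le R(\min m_k)^{i-n}$. The function $m_k>1$ is uniformly continuous, so $m_k(f^{ik}y)\ge m_k(f^{ik}x)^\tau$ for all but a bounded number of $i$. Thus $m_{nk}(y)\ge P_n(y)\ge\mathrm{const}\cdot P_n(x)^\tau$ throughout this set. Now pull back the paths of length at most $R$ that start at $f^{nk}x$ in its leaf.
\end{proof}

\subsection{Invariant distributions and periodic data on $\TT^3$}

The published results in this subsection are used only in Section \ref{sec appl}, and \cite{XZ24} relies on them as well. A map is \emph{uniformly $C^1$ along} a foliation if its leafwise derivative exists and is continuous on the ambient manifold. We use the elementary $C^1$ case of Journ\'e's lemma \cite{Jou88}: a continuous map that is uniformly $C^1$ along two complementary continuous foliations with uniformly $C^1$ leaves is $C^1$.

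Let $f\in\Diff^2(\TT^3)$ be partially hyperbolic Anosov. Put $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$.

\begin{proposition}\label{facts}
\begin{enumerate}[(a)]
\item $f$ is topologically conjugate to its linearization $L$, and $W^u$ is minimal \cite{Fra69,Man74}.
\item $E^{cs}$ is $C^1$, and so is $E^u$ if $f$ preserves volume \cite{HPS77,Has94}.
\item $E^{cs}$ is tangent to a foliation $W^{cs}$ with uniformly $C^2$ leaves, and $E^s$ is uniformly $C^1$ along $W^{cs}$ \cite{HPS77}.
\item $E^{cu}$ is tangent to a foliation $W^{cu}$ \cite{BBI09,Pot15}. Its leaves meet those of $W^{cs}$ in the leaves of $W^c$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{periodic}
\begin{enumerate}[(a)]
\item If $E^s\oplus E^u$ is integrable, then every periodic orbit has the center exponent of $L$, and the conjugacy sends $W^s$ to the strong stable foliation of $L$. In particular $W^s$ is minimal \cite[Theorem 5.1]{GS20}, \cite{RGZ17}.
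\item Suppose that $f$ preserves volume and that the growth rates on the three bundles lie in disjoint ranges independent of the point. If $W^c$ is absolutely continuous, then every periodic orbit has the strong stable exponent of $L$ \textup{(\cite[Section 3]{Gog12}, applied to $f^{-2}$)}.
\item If $f$ is $C^\infty$ and $D_pf^n$ is conjugate to $L^n$ whenever $f^np=p$, then $f$ is $C^\infty$ conjugate to $L$ \cite{GG08,Gog17,DG24}.
\end{enumerate}
\end{proposition}

\section{Invariant sections over partially hyperbolic systems}\label{sec proof}

In this section we prove Theorem \ref{main}. If $\Phi$ is holonomy invariant, then its graph over each leaf of $W^u$ is a leaf of $W^u_F$. This gives (1), which excludes (2) because $\alpha<1$. So assume that $\Phi$ is \emph{not} holonomy invariant. We prove (2).

\subsection{Non-invariance implies oscillation}

\begin{proposition}\label{osc}
There are $R,c>0$ such that for all $x\in M$ and $n\ge0$,
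\[
\diam\Phi\big(f^{-n}W^u_R(f^nx)\big)\ge c/\|F^n_x\|.
\]
\end{proposition}

\begin{proof}
Define $\phi_x:W^u(x)\to N_x$ by $\phi_x(y)=h_{yx}\Phi(y)$. Then $\phi_x(x)=\Phi(x)$, and (H1) gives
\begin{equation}\label{identity}
\phi_{x'}=h_{xx'}\circ\phi_x\quad\text{for }x'\in W^u(x),\qquad\quad \phi_{f^nx}\circ f^n=F^n\circ\phi_x.
\end{equation}

The set $U$ of points $x$ for which $\phi_x$ is non-constant is non-empty by assumption. By the first identity it is a union of leaves. It is also the increasing union, as $R\to\infty$, of the sets
\[
U_R=\{x:\ d(\phi_x(y),\Phi(x))>1/R\text{ for some $y$ with }d^u(x,y)<R\},
\]
which are open by (H2) and the continuity of $W^u$ and $\Phi$. Minimality gives $U=M$, and compactness then gives $U_R=M$ for some $R$.

Now fix $x$ and $n$. Since $f^nx\in U_R$, the second identity provides $y\in f^{-n}W^u_R(f^nx)$ with
\[
1/R<d\big(F^n\phi_x(y),F^n\Phi(x)\big)\le K_0\|F^n_x\|\,d\big(\phi_x(y),\Phi(x)\big).
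\]
Here \eqref{lip} applies because $\phi_x$ has connected image. The distance $d^u(x,y)$ is bounded independently of $x$ and $n$, so (H3) yields
\[
d\big(\phi_x(y),\Phi(x)\big)\le Kd(x,y)+d\big(\Phi(y),\Phi(x)\big)\le(K+1)\,d\big(\Phi(y),\Phi(x)\big).
\]
Combining the last two displays proves the proposition.
\end{proof}

By Lemma \ref{disc}, for any $k$ and any $\tau\in(0,1)$ we therefore have
\begin{equation}\label{master}
\diam\Phi\big(W^u_{\rho_n(x)}(x)\big)\ge c/\|F^{nk}_x\|,\qquad\rho_n(x)=CP_n(x)^{-\tau}.
\end{equation}

\subsection{Oscillation bounds the H\"older exponent}

Suppose that $\Phi$ is uniformly $\theta$-H\"older along $W^u$. The left side of \eqref{master} is then at most $2H\rho_n(x)^\theta$, so for some $c'>0$,
\begin{equation}\label{pinch}
\|F^{nk}_x\|\ge c'P_n(x)^{\tau\theta}\qquad\text{for all }x\text{ and }n.
\end{equation}
At the point $f^{-nk}x$ this gives, by the chain rule,
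\[
\sum_{i=1}^n\log\|F^k_{f^{-ik}x}\|\ \ge\ \log c'+\tau\theta\sum_{i=1}^n\log m_k(f^{-ik}x).
\]
Hence $\alpha(k,x)\ge\tau\theta$. As $k$, $x$ and $\tau$ are arbitrary, $\theta\le\alpha$.

\subsection{Oscillation implies a fractal graph}

Let $A<\theta<1$, and choose $k$ and $\tau$ with $A_k\le\tau\theta$. Then
\[
\|F^{nk}_x\|\le P_n(x)^{A_k}\le P_n(x)^{\tau\theta}=(C/\rho_n(x))^\theta.
\]
So \eqref{master} gives $\diam\Phi(W^u_\rho(x))\ge cC^{-\theta}\rho^\theta$ for $\rho=\rho_n(x)$. These radii decrease from $C$ to $0$, and the ratio of consecutive ones is at most $\max m_k$. The same bound therefore holds for all $\rho\le C$, with a smaller constant independent of $x$. Lemma \ref{count} gives $\ldim\Phi(V)\ge\dim M+1-\theta$. Letting $\theta\to A$ completes the proof of Theorem \ref{main}.\qed

\begin{remark}
Minimality was used only to get $U=M$. Without it, the same proof shows that either the graph of $\Phi$ contains a complete leaf of $W^u_F$, or (2) holds.
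\end{remark}

\section{Proof of the applications}\label{sec appl}

Let $f\in\Diff^2(\TT^3)$ be partially hyperbolic Anosov. We write $\asymp$ for equality up to factors bounded independently of $x$ and $n$. If $f$ preserves volume, then $\lambda^s_n\lambda^c_n\lambda^u_n\asymp1$. Evaluating the definitions at a periodic point shows that $\theta_c<1$, and that $\theta_s<1$ in the volume-preserving case. So the alternatives in Theorems \ref{thm s} and \ref{thm c} are exclusive.

By Proposition \ref{facts}(b), $N=\PP(E^{cs})$ is a $C^1$ subbundle of $\PP(T\TT^3)$. The derivative $Df$ induces a $C^1$ diffeomorphism $F$ of $N$, with invariant sections $E^s$ and $E^c$. An isomorphism $B$ of Euclidean planes acts on lines with maximal derivative $\|B\|/m(B)$. Hence
\begin{equation}\label{rates}
\|F^n_x\|\asymp\|F^{-n}_{f^nx}\|\asymp\lambda^c_n(x)/\lambda^s_n(x).
\end{equation}

\subsection{Proof of Theorem \ref{thm s}}

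Here $\|F^n_x\|\asymp\lambda^c_n(x)^2\lambda^u_n(x)$, so $F$ is partially hyperbolic. Since $W^u$ is minimal, Theorem \ref{main} applies to $\Phi=E^s$.

Suppose that $E^s$ is not holonomy invariant. Then its graph has lower box dimension greater than $3$. If $E^s$ is $\theta$-H\"older, then \eqref{pinch} reads
\[
\lambda^c_{nk}/\lambda^s_{nk}\ge\mathrm{const}\cdot(\lambda^u_{nk})^{\tau\theta}
\]
everywhere. Taking $n$ large shows that $\theta_s\ge\theta'$ for every $\theta'<\tau\theta$. Thus $\theta\le\theta_s$, and (2) holds.

Suppose that $E^s$ is holonomy invariant. Then it is uniformly $C^1$ along both $W^u$ and $W^{cs}$, so it is $C^1$. By Proposition \ref{facts}(b), $E^s\oplus E^u$ is $C^1$ too. Let $X^s,X^u$ be local unit fields spanning $E^s,E^u$, and let $b(x)$ be the length of the $E^c$-component of $[X^s,X^u](x)$. This is a well-defined continuous function on $\TT^3$. The bracket is tensorial modulo $E^s\oplus E^u$ and commutes with $f_*$, so
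\[
b(f^nx)=\frac{\lambda^c_n(x)}{\lambda^s_n(x)\lambda^u_n(x)}\,b(x)\le\mathrm{const}\cdot\lambda^c_n(x)^2.
\]
The right side tends to $0$ uniformly in $x$, so $b\equiv0$. By the Frobenius theorem, $E^s\oplus E^u$ is integrable.\qed

\subsection{Proof of Theorem \ref{thm c}}

The unstable foliation of $f^{-1}$ is $W^s$, with expansion rate $1/\lambda^s_n$. By \eqref{rates}, $F^{-1}$ is partially hyperbolic over $f^{-1}$, so Theorem \ref{main} applies to $\Phi=E^c$.

If $E^c$ is not holonomy invariant, then (2) follows as above, since \eqref{pinch} now reads $\lambda^c_{nk}\ge\mathrm{const}\cdot(\lambda^s_{nk})^{1-\tau\theta}$.

Otherwise $E^c$ is uniformly $C^1$ along $W^s$, and it remains to show that $W^c$ is $C^1$. Let $\Sigma$ be a small smooth disc transverse to $E^c$, and let $p$ be the local projection to $\Sigma$ along $W^c$. It suffices to show that $p$ is $C^1$, for it is then a submersion near $\Sigma$ whose fibers are the center plaques. By Journ\'e's lemma we may treat $W^u$ and $W^{cs}$ separately.

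On $W^u_{\mathrm{loc}}(x)$, the map $p$ is the holonomy of the $C^1$ foliation $W^{cs}$ onto the $C^1$ curve $\Sigma\cap W^{cu}_{\mathrm{loc}}(x)$. These curves and their tangents vary continuously with $x$, so $p$ is uniformly $C^1$ along $W^u$.

On a plaque of $W^{cs}$, define $C^1$ coordinates $\psi(s,t)$ by flowing a $C^1$ transversal $t\mapsto\psi(0,t)$ for time $s$ along $X^s$. By the variational equation, $D\psi$ has a continuous $s$-derivative, and so does $E^c\circ\psi$. The center curves therefore solve an equation $ds/dt=e(s,t)$ in which $e$ and $\partial_se$ are continuous. By Peano's theorem \cite[Theorem V.3.1]{Har64}, the solutions of such an equation are unique and are $C^1$ in the initial data, with derivative $\exp\int\partial_se\,dt$ in the initial value of $s$. So $p$ is $C^1$ on the plaque. If the transversals are chosen to vary continuously with the plaque in the $C^1$ topology, then $D\psi$, $e$ and $\partial_se$ vary continuously as well. Thus $p$ is uniformly $C^1$ along $W^{cs}$.\qed

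\subsection{Proof of Theorem \ref{thm rigid}}

If $f$ is smoothly conjugate to $L$, then $E^s$ and $E^c$ are smooth. This suffices because $\theta_s,\theta_c<1$.

For the converse we combine the preceding results as in \cite{XZ24}. By Theorem \ref{thm s}, $E^s\oplus E^u$ is integrable. By Proposition \ref{periodic}(a), $W^s$ is minimal and every periodic orbit has the center exponent $\chi^c$ of $L$. Theorem \ref{thm c} now shows that $W^c$ is $C^1$, hence absolutely continuous.

The Liv\v sic theorem \cite[Theorem 19.2.1]{KH95} gives $\lambda^c_n\asymp e^{n\chi^c}$, so the three growth rates lie in disjoint ranges. By Proposition \ref{periodic}(b), the periodic strong stable exponents are those of $L$. Since volume is preserved, so are the unstable ones. The signs of the periodic eigenvalues also agree with those for $L$, because the conjugacy respects $W^s$, $W^{cs}$ and $W^u$. Proposition \ref{periodic}(c) completes the proof.\qed

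\end{document}
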